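# Exact recovery of two-dimensional Navier–Stokes flows from finitely many sensors in an arbitrary subdomain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Bradshaw and Jolly showed that a periodic two-dimensional Navier–Stokes flow with a sufficiently large radius of analyticity can be recovered up to a prescribed error from observations in a subdomain. We remove both the analyticity assumption and the error. For any force bounded in $L^2$ and any open set, $O(G^2\log^4G)$ fixed nodal or volume sensors in that set suffice, where $G$ is the Grashof number. A causal algorithm converges exponentially in $H^1$ from every initial guess and is stable under noise. We also prove exact recovery from an arbitrary subdomain for no-slip boundary conditions. The algorithm is variational, and we prove that ordinary local nudging cannot give these results.

## 1. Introduction

### Setting

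After rescaling, the viscosity is $1$ and the domain is $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $H\subset L^2$ and $V\subset H^1$ be the spaces of divergence-free, mean-zero fields. Let $P$ be the orthogonal projection onto $H$ and $A$ the Stokes operator. We write $\|\cdot\|$ for the $L^2$ norm in space. The unknown flow solves

$$u_t+Au+P(u\cdot\nabla u)=f,\qquad u(0)\in V,\tag{1.1}$$

with a known force $f\in L^\infty(0,\infty;H)$. Put
$$G=\limsup_{t\to\infty}\|f(t)\|,\qquad G_*=G+2 .$$

Let $\Omega$ be any nonempty open set and fix a closed square $Q\subset\Omega$. Divide $Q$ into closed squares $Q_i$ of side $h$ and centre $x_i$. On each $Q_i$ choose any probability measure $m_i$, and write $m_i(w)=\int w\,dm_i$. This includes nodal values and volume averages. The data are
$$y_i(t)=m_i(u(t))+e_i(t),$$
where the $e_i$ are bounded measurable errors. Set
$$\delta(t_0)=\operatorname*{ess\,sup}_{t\ge t_0}\Big(h^2\sum_i|e_i(t)|^2\Big)^{1/2}.$$

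### Previous results

Azouani, Olson and Titi [2] proved exponential synchronization by nudging when the sensors cover the whole domain.

For a fixed, arbitrary subdomain and arbitrary $G$, the best convergence result I know is the main theorem of Biswas, Bradshaw and Jolly [4]. It assumes that $u$ is eventually bounded in $D(A^{1/2}e^{\sigma A^{1/2}})$, with $\sigma$ above a threshold determined by $\Omega$. Given $\varepsilon>0$, a nudged $N$-mode Galerkin system then eventually has $L^2$ error below $\varepsilon$. The proof takes $h\lesssim G^{-1}e^{-c\sqrt N}$, where $N$ grows at least as a power of $G$ and of $1/\varepsilon$.

Exact convergence from local data is known under other restrictions:

- no-slip flows observed everywhere outside a boundary strip of width of order $1/G$ [4];
- an observation window that sweeps the whole torus fast enough [5];
- Navier-slip flows observed on part of the boundary, under conditions such as small forcing or large viscosity [7].

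The nodal parametrization of analytic attractors [9] gives uniqueness statements but no synchronization scheme. The observability inequalities of [8, 11] use the complete velocity field on a subdomain.

### New results

**Theorem 1.** There are constants $c,C>0$, depending only on $Q$, with the following property. Suppose
$$s\ge C\,G_*\log^2G_*,\qquad h\le c/s .$$
Let $v$ be the output of the causal algorithm of Section 2, with parameter $s$ and any initial guess in $V$. There is a time $t_*$, independent of the guess and the errors, such that for every update time $t_0\ge t_*$ and all $t\ge t_0$,

$$\|\nabla(v-u)(t)\|\le e^{Cs}\Big(e^{-s^2(t-t_0)/4}\,\|\nabla(v-u)(t_0)\|+\delta(t_0)\Big).\tag{1.2}$$

| | Main theorem of [4] | Theorem 1 |
|---|---|---|
| Regularity | large analyticity radius | $f\in L^\infty_tL^2_x$ only |
| Error with exact data | below $\varepsilon$ in $L^2$ | tends to $0$ exponentially in $H^1$ |
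| Number of sensors | exponential in powers of $G$ and $1/\varepsilon$ | $O(G_*^2\log^4G_*)$ |

The next theorem removes the large-subdomain hypothesis from the no-slip result of [4].

**Theorem 2.** Consider (1.1) with no-slip conditions in a smooth bounded connected domain $\mathcal O\subset\mathbb R^2$. Let $Q\subset\mathcal O$ be any closed square and let $r>0$. There is $h_0=h_0(\mathcal O,Q,G,r)>0$ such that, for $h\le h_0$ and any initial guess in $V$, the causal algorithm of Section 6 satisfies
$$\|\nabla(v-u)(t)\|\le C\big(e^{-r(t-t_0)}\|\nabla(v-u)(t_0)\|+h^{-1}\delta(t_0)\big)$$
for all large integers $t_0$ and all $t\ge t_0$. Here $C=C(\mathcal O,Q,G,r)$.

Our algorithms differ from that of [4]. The third theorem shows that local nudging itself cannot give exact recovery.

**Theorem 3.** Let $\mathbb D\subset\mathbb T^2$ be an open disc. There are a smooth steady force $f$ and a smooth steady solution $u$ of (1.1) with the following property. Let $\Gamma:H\to H$ be any bounded linear operator such that, for all $w\in H$, we have $\langle\Gamma w,w\rangle\ge0$, and $\langle\Gamma w,\psi\rangle=0$ whenever $\psi\in H$ is supported in $\mathbb D$. Then the initial data for which the solution of

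$$v_t+Av+P(v\cdot\nabla v)=f-\Gamma(v-u)\tag{1.3}$$

converges to $u$ form a meagre subset of $H$.

If $\Omega\cap\mathbb D=\emptyset$, this covers local volume-element nudging with every gain $\mu\ge0$ and every $h$. It also covers complete local observation, $\Gamma=\mu P1_\Omega$.

Section 7 also shows that the Galerkin scheme of [4] can fail for $C^\infty$ flows, and that $1/h$ must grow as a power of $G$. I do not know the optimal power.

### Method and credit

The algorithm is a weighted, cycled form of incremental 4D-Var [6], with a model-error term. The use of Carleman weights to make least-squares methods converge globally is due to Klibanov [13] and, in iterative form, to Baudouin, de Buhan and Ervedoza [3]. See [14, 16] for finite-time initial-data problems, including one for Navier–Stokes. The spatial weight is that of Fursikov and Imanuvilov [10]. Combining a vorticity estimate with an elliptic estimate follows [11].

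The main new ingredient is Proposition 4.4, a Carleman estimate with three features. It sees only finitely many sensors. It allows a drift comparable to the Carleman parameter. It bounds the final state by a small multiple of the initial state in the same norm, so it can be iterated in time.

## 2. The algorithm

In Sections 2–5, constants $C$ depend only on $Q$. We use a small parameter $\kappa\in(0,1)$ and a large parameter $s\ge e^4$. Constants are independent of $\kappa$ until it is fixed, in terms of $Q$, in Section 5.

### Weights

Choose $\eta\in C_c^\infty(\operatorname{int}Q)$ with $0\le\eta\le1$ and $\eta=1$ on an open disc $D_0$. Choose a smooth $\psi\ge0$ on $\mathbb T^2$ whose critical points all lie in $D_0$. To obtain one, move the critical points of a Morse function into $D_0$ by a diffeomorphism.

Let $M$ bound the operator norm of the Hessian $\psi''$. Put $\varphi=e^{\lambda\psi}$ and $\ell=(4M+1)\lambda\varphi$. For a fixed large $\lambda$,

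$$\begin{aligned}
4\varphi''(\zeta,\zeta)+\ell|\zeta|^2&\ge|\zeta|^2\qquad(\zeta\in\mathbb R^2),\\
4\varphi''(\nabla\varphi,\nabla\varphi)-\ell(|\nabla\varphi|^2+1)&\ge1-C\eta^2,\\
\Delta\varphi&\ge1-C\eta^2 .
\end{aligned}\tag{2.1}$$

Indeed, $\varphi''=\lambda^2\varphi\,\nabla\psi\otimes\nabla\psi+\lambda\varphi\psi''$, which gives the first line. Outside $D_0$, the terms $4\lambda^4\varphi^3|\nabla\psi|^4$ and $\lambda^2\varphi|\nabla\psi|^2$ dominate in the second and third lines.

Set $K=\|\nabla\varphi\|_{L^\infty}^2+3$, $\tau=K/(\kappa s)$ and $T=K\tau$. For $0\le t\le T$ define
$$\beta(t)=s^2t-\tfrac12\kappa s^3(t-T+\tau)_+^2,\qquad \Phi(x,t)=s\varphi(x)+\beta(t).$$
Then

$$\beta(0)=0,\qquad\beta(T)=\tfrac12s^2T,\qquad(1-K)s^2=\beta'(T)\le\beta'\le s^2,\qquad|\beta''|\le\kappa s^3.\tag{2.2}$$

We use the norms
$$\|z\|_*^2=\|z\|^2+s^{-2}\|\nabla z\|^2,\qquad |w|_\varphi=\|e^{s\varphi}\operatorname{curl}w\|,\qquad \|w\|_X^2=s^2\int_0^T\|e^\Phi w\|_*^2\,dt .$$
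The last two are equivalent Hilbert norms on $V$ and on $X=L^2(0,T;V)$.

### Admissible drifts

Let $p=\log s$. Let $\mathcal A$ be the set of $a\in X$ such that, for all $t,t'$ outside some null set,

$$\|\nabla a(t)\|_{L^p}\le\kappa s,\qquad \|a(t)-a(t')\|_{L^\infty}\le\kappa s^{1/2}\ \text{ if }|t-t'|\le s^{-3/2}.\tag{2.3}$$

This set is convex and contains $0$. It is closed, by passage to almost everywhere convergent subsequences. Let $\Pi:X\to\mathcal A$ be the nearest-point projection, which is $1$-Lipschitz.

Ladyzhenskaya's inequality gives $\|z\|_{L^4}\le Cs^{1/2}\|z\|_*$. Hence
$$\|z\|_{L^{2p/(p-2)}}\le\|z\|^{1-4/p}\|z\|_{L^4}^{4/p}\le Cs^{2/p}\|z\|_*=Ce^2\|z\|_* .$$
By the Hölder and Morrey inequalities, every $a\in\mathcal A$ therefore satisfies

$$\big\||\nabla a|\,z\big\|\le C\kappa s\|z\|_*,\qquad\|a\|_{L^\infty}\le C\kappa s.\tag{2.4}$$

### One cycle

The update times are $nT$, $n=0,1,\dots$. Start from any $v_0\in V$. Given $v_n$, translate $[nT,(n+1)T]$ to $[0,T]$ and proceed as follows.

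1. **Forecast.** Let $v^0$ solve the Navier–Stokes equations with force $f$ and $v^0(0)=v_n$. The output on $[nT,(n+1)T)$ is $v=v^0$.

2. **Analysis.** For $k=1,\dots,k_*$, put $a=\Pi v^{k-1}$. Consider the solutions of the linear equation
$$\tilde v_t+A\tilde v+P(a\cdot\nabla\tilde v)=f+Pg,\tag{2.5}$$
parametrized by $\tilde v(0)\in V$ and $g\in L^2((0,T)\times\mathbb T^2;\mathbb R^2)$. Let $v^k$ be the one that minimizes
$$J=|\tilde v(0)-v_n|_\varphi^2+\int_0^T\|e^\Phi g\|^2dt+s^3h^2\sum_i\int_0^Te^{2\Phi(x_i,t)}|m_i(\tilde v)-y_i|^2dt .$$

3. **Update.** Set $v_{n+1}=v^{k_*}(T)$.

Here $k_*=\lceil C_1s\rceil$, where $C_1=C_1(Q)$ is specified in Section 5.

Since $a$ is bounded, the solution of (2.5) lies in $L^2_tH^2_x\cap H^1_tL^2_x$ and depends continuously and affinely on $(\tilde v(0),g)$. Thus $J$ is a continuous, coercive, strictly convex quadratic functional, and it has a unique minimizer. The output at time $t$ uses only data up to time $t$.

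## 3. The reference flow is admissible

**Lemma 3.1.** There are $t_*=t_*(u)$ and $C_\kappa$ such that, if $s\ge C_\kappa G_*\log^2G_*$, then $u$ satisfies (2.3) for all $t,t'\ge t_*$.

*Proof.* The vorticity $\omega=\operatorname{curl}u$ solves $\omega_t+u\cdot\nabla\omega-\Delta\omega=\operatorname{curl}f$. Hence $\frac d{dt}\|\omega\|^2+\|\omega\|^2\le\|f\|^2$. Choose $t_*\ge1$ so that $\|\omega\|\le G_*$ and $\|f\|\le G_*$ after time $t_*-1$.

Fix $t\ge t_*$, $q\in[2,\infty)$ and a smooth $\theta_0$ with $\|\theta_0\|_{L^{q'}}=1$. For $0<r<1$, solve
$$\theta_r-u(t-r)\cdot\nabla\theta-\Delta\theta=0,\qquad\theta(0)=\theta_0 .$$
The drift is divergence free. So this evolution contracts $L^1$ and $L^2$, and $\frac d{dr}\|\theta\|^2=-2\|\nabla\theta\|^2$. Nash's argument [15] bounds its $L^1\to L^2$ norm by $Cr^{-1/2}$, independently of $u$. Interpolation gives $\|\theta(r)\|\le Cr^{1/q-1/2}$.

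Apply Cauchy–Schwarz and the energy identity on dyadic intervals:
$$\int_0^1\|\nabla\theta\|\,dr\le\sum_{j\ge1}2^{-j/2}\|\theta(2^{-j})\|\le C\sum_{j\ge1}2^{-j/q}\le Cq .$$
By duality,
$$|\langle\omega(t),\theta_0\rangle|\le\|\omega(t-1)\|\,\|\theta(1)\|+\int_0^1\|f(t-r)\|\,\|\nabla\theta\|\,dr\le CqG_* .$$
The Calderón–Zygmund operators $\omega\mapsto\nabla u$ and $P$ have norm $O(q)$ on $L^q$. Therefore

$$\|\nabla u(t)\|_{L^q}\le Cq^2G_*,\qquad\|u(t)\|_{C^{2/3}}\le CG_*,\qquad\|P(u\cdot\nabla u)(t)\|_{L^p}\le Cp^3G_*^2,\tag{3.1}$$

where the second bound uses $q=6$.

Put $\sigma=p^2G_*/s$, so that $\|\nabla u\|_{L^p}\le C\sigma s$. For $0<d\le s^{-3/2}$, Duhamel's formula and (3.1) give
$$\|u(t+d)-u(t)\|_{L^\infty}\le C\big(G_*d^{1/3}+G_*d^{1/2}+p^3G_*^2d^{1-1/p}\big)\le C(\sigma+\sigma^2)s^{1/2}.$$
The three terms come from $(e^{d\Delta}-1)u(t)$, the force and the nonlinearity. We used $s^{1/p}=e$.

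Finally, $\sigma=G_*\log^2s/s$ is as small as we wish, uniformly in $G_*\ge2$, when $C_\kappa$ is large. ∎

## 4. A Carleman estimate with finitely many sensors

Throughout this section, $a\in\mathcal A$, $\kappa$ is small and $s$ is large. The thresholds depend only on $Q$. Time integrals are over $(0,T)$. For scalar $z$ define
$$\begin{aligned}\mathcal Lz&=e^\Phi(\partial_t+a\cdot\nabla-\Delta)(e^{-\Phi}z)\\&=z_t-\Delta z+(a+2s\nabla\varphi)\cdot\nabla z+\big(s\Delta\varphi-s^2|\nabla\varphi|^2-\beta'-s\,a\cdot\nabla\varphi\big)z .\end{aligned}$$

**Lemma 4.1.** If $z\in L^2_tH^2_x\cap H^1_tL^2_x$ and $z(0)=0$, then
$$s^2\|z(T)\|^2+s^3\int\|z\|_*^2\,dt\le C\int\big(\|\mathcal Lz\|^2+s^3\|\eta z\|^2\big)dt .$$

*Proof.* Extend $a$ by even reflection at $T$, and let $\bar a(t)$ be its average over $[t,t+s^{-3/2}]$. Then $\bar a$ satisfies (2.4), and (2.3) gives
$$|a-\bar a|\le\kappa s^{1/2},\qquad|\bar a_t|\le\kappa s^2 .$$
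Put
$$b=2s\nabla\varphi+a,\qquad q=s^2|\nabla\varphi|^2+\beta'+s\,\bar a\cdot\nabla\varphi,$$
$$Sz=-\Delta z-qz,\qquad\Lambda z=z_t+b\cdot\nabla z+\tfrac12(\operatorname{div}b)z .$$
Since $\operatorname{div}b=2s\Delta\varphi$, we have $Sz+\Lambda z=\mathcal Lz+s\,((a-\bar a)\cdot\nabla\varphi)z$. Thus

$$\|Sz+\Lambda z\|^2\le2\|\mathcal Lz\|^2+C\kappa^2s^3\|z\|^2.\tag{4.1}$$

Integration by parts in space gives
$$2\langle Sz,\Lambda z\rangle=\frac d{dt}\langle Sz,z\rangle+\int_{\mathbb T^2}\Big(4s\varphi''(\nabla z,\nabla z)+2\,\partial_ia_j\,\partial_iz\,\partial_jz+(q_t+b\cdot\nabla q-s\Delta^2\varphi)z^2\Big),$$
$$s\langle Sz,\ell z\rangle=\int_{\mathbb T^2}\Big(s\ell|\nabla z|^2-s\ell qz^2-\tfrac s2(\Delta\ell)z^2\Big).$$

By (2.2), (2.4) and the bounds on $\bar a$,
$$|q|\le Cs^2,\qquad q\le s^2(|\nabla\varphi|^2+1+C\kappa),$$
$$\big|q_t+b\cdot\nabla q-4s^3\varphi''(\nabla\varphi,\nabla\varphi)\big|\le C\kappa s^3+Cs^2|\nabla\bar a| .$$
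By (2.4), $s^2\int_{\mathbb T^2}|\nabla\bar a|z^2\le C\kappa s^3\|z\|_*^2$. Since $\|\nabla^2z\|=\|\Delta z\|\le\|Sz\|+Cs^2\|z\|$, we also have
$$\int_{\mathbb T^2}|\nabla a||\nabla z|^2\le C\kappa s\|\nabla z\|_*^2\le C\kappa s^3\|z\|_*^2+C\kappa s^{-1}\|Sz\|^2 .$$

Add the two identities and use (2.1):
$$2\langle Sz,\Lambda z\rangle+s\langle Sz,\ell z\rangle\ge\frac d{dt}\langle Sz,z\rangle+(1-C\kappa-Cs^{-2})s^3\|z\|_*^2-Cs^3\|\eta z\|^2-C\kappa s^{-1}\|Sz\|^2 .$$
The left side is at most $\|Sz+\Lambda z\|^2-\frac12\|Sz\|^2+Cs^2\|z\|^2$. With (4.1), for small $\kappa$ and large $s$ this gives
$$\frac d{dt}\langle Sz,z\rangle+\tfrac12s^3\|z\|_*^2\le2\|\mathcal Lz\|^2+Cs^3\|\eta z\|^2 .$$
The choice of $K$ gives $q(T)\le(-2+C\kappa)s^2\le-s^2$. Hence $\langle Sz,z\rangle(T)\ge s^2\|z(T)\|^2$. Integrating in time proves the lemma. ∎

**Lemma 4.2.** Let $z\in L^2_tH^1_x\cap H^1_tH^{-1}_x$ solve $\mathcal Lz=\operatorname{div}F-s\nabla\varphi\cdot F$, with $F\in L^2_{t,x}$. Then
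$$\|z(T)\|^2+s\int\|z\|_*^2\,dt\le C\|z(0)\|^2+C\int\big(\|F\|^2+s\|\eta z\|^2\big)dt .$$

*Proof.* Put $I=\|z(0)\|^2+\int\|F\|^2dt$. Solve
$$\zeta_t+a\cdot\nabla\zeta-\Delta\zeta+s^2\zeta=\operatorname{div}F-s\nabla\varphi\cdot F,\qquad\zeta(0)=z(0).$$
The energy estimate gives $\|\zeta(T)\|^2+s^2\int\|\zeta\|_*^2dt\le CI$. Comparing this equation with the formula for $\mathcal L$, we find $\|\mathcal L(z-\zeta)\|\le Cs^2\|\zeta\|_*$.

By parabolic regularity, Lemma 4.1 applies to $z-\zeta$. It yields
$$s^2\|(z-\zeta)(T)\|^2+s^3\int\|z-\zeta\|_*^2\,dt\le Cs^2I+Cs^3\int\|\eta z\|^2dt .$$
Divide by $s^2$ and add the estimate for $\zeta$. ∎

The next lemma concerns a fixed time. It is the step that lets the sensor spacing be of order $1/s$.

**Lemma 4.3.** Let $w\in V\cap H^2$, and put
$$W=e^\Phi w,\qquad Y=\eta W,\qquad z=e^\Phi\operatorname{curl}w,$$
$$E=\|z\|_*+s\|Y\|,\qquad D(w)^2=h^2\sum_ie^{2\Phi(x_i)}|m_i(w)|^2 .$$
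If $sh$ is small enough, then

$$s^2\|W\|_*^2\le CsE^2,\qquad E\le2\|z\|_*+2sD(w),\qquad\|\eta z\|^2\le CsD(w)E+C(sh+s^{-1})E^2.\tag{4.2}$$

*Proof.* We start with Hörmander's weighted $\bar\partial$ identity. Let $\mathcal D=\partial_1+i\partial_2$ and $L=\mathcal D-(\mathcal D\Phi)$. Since $\operatorname{div}w=0$, we have $L(W_1-iW_2)=-iz$. Also $L^*=-\bar{\mathcal D}-(\bar{\mathcal D}\Phi)$, so $[L^*,L]=2s\Delta\varphi$. Hence
$$\|z\|^2\ge2s\int_{\mathbb T^2}\Delta\varphi\,|W|^2 .$$
By (2.1), $\|W\|\le Cs^{-1/2}\|z\|+C\|Y\|\le Cs^{-1/2}E$.

Next, with $\nabla^\perp=(-\partial_2,\partial_1)$,
$$\operatorname{div}W=s\nabla\varphi\cdot W,\qquad\operatorname{curl}W=z+s\nabla^\perp\varphi\cdot W,$$
$$\operatorname{div}Y=\nabla\eta\cdot W+s\nabla\varphi\cdot Y,\qquad\operatorname{curl}Y=\eta z+\nabla^\perp\eta\cdot W+s\nabla^\perp\varphi\cdot Y .$$
Apply the identity $\|\nabla F\|^2=\|\operatorname{div}F\|^2+\|\operatorname{curl}F\|^2$ to $W$, $Y$ and their first derivatives. This gives

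$$\|\nabla^jW\|\le Cs^{j-1/2}E,\qquad\|\nabla^jY\|\le Cs^{j-1}E\qquad(j=0,1,2),\tag{4.3}$$

and in particular the first inequality in (4.2).

For $x,x'\in Q_i$, put $\varrho=e^{\Phi(x_i)-\Phi(x')}=1+O(sh)$. Then
$$Y(x)-\eta(x_i)e^{\Phi(x_i)}w(x')=\big(Y(x)-Y(x')\big)+(1-\varrho)Y(x')+\varrho\big(\eta(x')-\eta(x_i)\big)W(x').$$
Integrating in $dm_i(x')$ gives
$$\sup_{Q_i}|Y|\le e^{\Phi(x_i)}|m_i(w)|+\operatorname*{osc}_{Q_i}Y+Csh\sup_{Q_i}|Y|+Ch\sup_{Q_i}|W| .$$
The embedding $H^2\subset C^0$ on the unit square, Poincaré's inequality and scaling give

$$h\operatorname*{osc}_{Q_i}F\le C\sum_{j=1}^2h^j\|\nabla^jF\|_{L^2(Q_i)},\qquad h\sup_{Q_i}|F|\le C\sum_{j=0}^2h^j\|\nabla^jF\|_{L^2(Q_i)}.\tag{4.4}$$

Multiply the bound for $\sup_{Q_i}|Y|$ by $h$ and take the $\ell^2$ norm in $i$. Since $Y$ is supported in $Q$, (4.3) and (4.4) yield

$$s\|Y\|\le sD(w)+Csh\,E.\tag{4.5}$$

For small $sh$ this proves the second inequality in (4.2).

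Finally, $\|\nabla Y\|^2\le\|Y\|\,\|\Delta Y\|\le Cs\|Y\|E$. The formula for $\operatorname{curl}Y$ and the bound $s\|Y\|\le E$ then give $\|\eta z\|^2\le Cs\|Y\|E+Cs^{-1}E^2$. Inserting (4.5) proves the third inequality. ∎

**Proposition 4.4.** There are $c,C>0$, depending only on $Q$, such that the following holds whenever $\kappa$, $s^{-1}$ and $sh$ are at most $c$. Let $a\in\mathcal A$, $g\in L^2_{t,x}$ and $w(0)\in V$, and let
$$w_t+Aw+P(a\cdot\nabla w)=Pg .$$
Then

$$e^{s^2T}|w(T)|_\varphi^2+\|w\|_X^2\le C\Big(|w(0)|_\varphi^2+\int\|e^\Phi g\|^2dt+s^3\int D(w)^2dt\Big).\tag{4.6}$$

*Proof.* Since $\operatorname{div}a=0$, the vorticity $\xi=\operatorname{curl}w$ satisfies
$$\xi_t+a\cdot\nabla\xi-\Delta\xi=\operatorname{div}F_0,\qquad F_0=(g_2,-g_1)-w_2\,\partial_1a+w_1\,\partial_2a .$$
So $z=e^\Phi\xi$ satisfies the hypothesis of Lemma 4.2 with $F=e^\Phi F_0$. By (2.4) and (4.2),
$$\|F\|^2\le2\|e^\Phi g\|^2+C\kappa^2s^2\|W\|_*^2\le2\|e^\Phi g\|^2+C\kappa^2sE^2 .$$

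Let $\mathcal R$ denote the bracket on the right of (4.6). Lemma 4.2 and (4.2) give
$$\|z(T)\|^2+s\int E^2dt\le C\mathcal R+C(\kappa^2+sh+s^{-1})\,s\int E^2dt+Cs^2\int D(w)E\,dt .$$
The last term is at most $\frac14s\int E^2dt+C\mathcal R$. For small $c$, the terms containing $E$ on the right are absorbed on the left. To finish, note that $\|z(T)\|^2=e^{s^2T}|w(T)|_\varphi^2$ by (2.2), and $\|w\|_X^2\le Cs\int E^2dt$ by (4.2). ∎

## 5. Proof of Theorem 1

Consider a cycle with $nT\ge t_0\ge t_*$, translated to $[0,T]$. By Lemma 3.1, $u\in\mathcal A$. Put
$$d_n=|v_n-u(0)|_\varphi,\qquad\mathcal E=s^3h^2\sum_i\int_0^Te^{2\Phi(x_i,t)}|e_i|^2dt .$$

**Each analysis step contracts.** Let $a=\Pi v^{k-1}$. The true flow solves (2.5) with $g_u=(a-u)\cdot\nabla u$, so it is a competitor in the minimization. Apply (2.4) to $u$ and use $\Pi u=u$. The cost $J_u$ of this competitor satisfies
$$J_u\le d_n^2+\mathcal E+C\kappa^2\|a-u\|_X^2\le d_n^2+\mathcal E+C\kappa^2\|v^{k-1}-u\|_X^2 .$$

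The minimizer $(v^k(0),g)$ has cost at most $J_u$. The difference $w=v^k-u$ solves the equation of Proposition 4.4 with source $g-g_u$. By the triangle inequality in each of the three terms, the bracket in (4.6) is at most $4J_u$.

The constants so far do not depend on $\kappa$. We can therefore fix $\kappa=\kappa(Q)$ so small that

$$e^{s^2T}|(v^k-u)(T)|_\varphi^2+\|v^k-u\|_X^2\le C(d_n^2+\mathcal E)+\tfrac14\|v^{k-1}-u\|_X^2.\tag{5.1}$$

From now on $sT=K^2/\kappa$ is a constant depending only on $Q$. In particular $|\Phi|\le Cs$ and $\mathcal E\le e^{Cs}\delta(t_0)^2$. Also $\|\nabla w\|\le|w|_\varphi\le e^{Cs}\|\nabla w\|$ on $V$.

**The forecast is stable.** Let $w=v^0-u$ and $\xi=\operatorname{curl}w$. By (2.4),
$$\frac d{dt}\|w\|^2+2\|\nabla w\|^2=-2\langle w\cdot\nabla u,w\rangle\le Cs\|w\|^2+\|\nabla w\|^2 .$$
Hence $\sup_t\|w\|^2+\int_0^T\|\nabla w\|^2dt\le C\|w(0)\|^2$.

The equation $\xi_t+v^0\cdot\nabla\xi-\Delta\xi=-\operatorname{div}(w\operatorname{curl}u)$ and (2.4) give $\frac d{dt}\|\xi\|^2\le Cs^2\|w\|_*^2$. Therefore

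$$\sup_{[0,T]}\|\nabla(v^0-u)\|^2\le Cs\,d_n^2,\qquad\|v^0-u\|_X^2\le e^{C_1s}d_n^2.\tag{5.2}$$

This defines $C_1=C_1(Q)$. No smallness of $d_n$ has been used.

**Conclusion.** Iterate (5.1) for $k\le k_*=\lceil C_1s\rceil$ and use (5.2):
$$e^{s^2T}d_{n+1}^2\le C(d_n^2+\mathcal E)+4^{-k_*}e^{C_1s}d_n^2\le C(d_n^2+\mathcal E).$$
Since $s^2T=K^2s/\kappa$, for large $s$ this implies
$$d_{n+1}\le e^{-s^2T/4}d_n+e^{Cs}\delta(t_0),\qquad e^{-s^2T/4}\le\tfrac12 .$$
Summing the recursion, and using (5.2) between update times, gives (1.2). ∎

## 6. No-slip boundary conditions: proof of Theorem 2

In this section $H,V,P,A$ are the usual no-slip objects on $\mathcal O$.

### The quoted estimate

We use the Stokes Carleman estimate of Imanuvilov, Puel and Yamamoto [11] (see also [17]), in the following weakened form. There are continuous weights $\alpha<0$ and $\vartheta\ge c>0$ on $\overline{\mathcal O}\times(0,1)$, with $|\nabla\alpha|\le C\vartheta$, and with $\vartheta^je^{s\alpha}$ bounded for all $j,s>0$. Put $\rho=e^{s\alpha}$. For $s\ge s_0$, every strong solution of $w_t+Aw=Pg$ with $g\in L^2((0,1)\times\mathcal O;\mathbb R^2)$ satisfies

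$$[w]^2:=\iint\rho^2\big(|\nabla w|^2+s\vartheta|\operatorname{curl}w|^2+s^2\vartheta^2|w|^2\big)\le C\iint\rho^2|g|^2+C_s\int_0^1\|w\|_{H^1(Q)}^2dt,\tag{6.1}$$

where $C$ is independent of $s$.

### Truncating the nonlinearity

The flow $u$ is eventually bounded in $V$ in terms of $\mathcal O$ and $G$ [18]. Duhamel's formula and the bound $\|A^{-1/8}P(u\cdot\nabla u)\|\le C\|\nabla u\|^2$ then bound it in $D(A^{3/4})\subset W^{1,4}$. So for large times,
$$\|u\|_{L^\infty}+\|\operatorname{curl}u\|_{L^4}\le R=R(\mathcal O,G).$$

Let $\chi$ be the nearest-point projection of $\mathbb R^2$ onto the closed disc of radius $R$. Put $N(v)=(\operatorname{curl}v)\,\chi(v)^\perp$. For large times, $PN(u)=P(u\cdot\nabla u)$ and
$$|N(u+w)-N(u)|\le R|\operatorname{curl}w|+|\operatorname{curl}u|\,|w| .$$
Ladyzhenskaya's inequality gives $\|\rho w\|_{L^4}^2\le C\|\rho w\|(\|\rho\nabla w\|+s\|\vartheta\rho w\|)$. It follows that

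$$\iint\rho^2|N(u+w)-N(u)|^2\le CR^2s^{-1}[w]^2,\qquad\|N(u+w)-N(u)\|\le CR\|\nabla w\|.\tag{6.2}$$

A *forecast* now means a solution of $v_t+Av+PN(v)=f$. Global strong solutions exist by Galerkin approximation, since $\|N(v)\|\le CR\|\nabla v\|$. They are unique, since
$$\|N(v)-N(v')\|\le C(R+\|\operatorname{curl}v'\|_{L^4})\|\nabla(v-v')\| .$$
By (6.2), over a unit of time a forecast multiplies $\|\nabla(v-u)\|$ by at most $e^{CR^2}$.

### The algorithm

The parameters are $s$, $\gamma\ge1$, $\epsilon\in(0,1]$ and $k_*$. Translate $[n,n+1]$ to $[0,1]$. The output on this interval is the forecast $v^0$ from $v_n$.

For $k=1,\dots,k_*$, let $v^k$ be the solution of $\tilde v_t+A\tilde v=f-PN(v^{k-1})+Pg$ whose data $(\tilde v(0),g)$ minimize
$$\epsilon^2\|\nabla(\tilde v(0)-v_n)\|^2+\iint(\rho^2+\epsilon^2e^{-2\gamma t})|g|^2+\sum_i\int_0^1|m_i(\tilde v)-y_i|^2dt .$$
This is again a coercive quadratic problem. Obtain $v_{n+1}$ by forecasting from $v^{k_*}(1/2)$ at time $1/2$ to time $1$.

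### Convergence

A solution of $w_t+Aw=Pg$ satisfies

$$\frac d{dt}\|\nabla w\|^2+\|Aw\|^2\le\|g\|^2.\tag{6.3}$$

Hence
$$[w]_\gamma^2:=\int_0^1e^{-2\gamma t}\big(2\gamma\|\nabla w\|^2+\|Aw\|^2\big)dt\le\|\nabla w(0)\|^2+\iint e^{-2\gamma t}|g|^2 .$$
By interpolation and (4.4),
$$\|w\|_{H^1(Q)}^2\le C\|w\|_{L^2(Q)}\|Aw\|\le Ch\Big(\sum_i|m_i(w)|^2+\|Aw\|^2\Big).$$
Insert this in (6.1) and add $\epsilon^2$ times the bound for $[w]_\gamma^2$. If $h\le h_0(s,\gamma,\epsilon)$, the term containing $Aw$ is absorbed. We obtain

$$[w]^2+\epsilon^2[w]_\gamma^2\le C\Big(\epsilon^2\|\nabla w(0)\|^2+\iint(\rho^2+\epsilon^2e^{-2\gamma t})|g|^2+\sum_i\int_0^1|m_i(w)|^2dt\Big),\tag{6.4}$$

with $C$ independent of $s,\gamma,\epsilon,h$.

Let $d_n=\|\nabla(v_n-u(0))\|$ and $\delta=\delta(t_0)$. In step $k$, the true flow is a competitor with source $g_u=N(v^{k-1})-N(u)$. Call its cost $j_k$.

As in Section 5, (6.4) gives $[v^k-u]^2+\epsilon^2[v^k-u]_\gamma^2\le Cj_k$. Then (6.2) gives
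$$j_{k+1}\le\epsilon^2d_n^2+h^{-2}\delta^2+CR^2(s^{-1}+\gamma^{-1})j_k .$$
Fix $s$ and $\gamma$ so that the coefficient of $j_k$ is at most $1/2$. Below, $C'$ may depend on $s,\gamma,R$, but not on $\epsilon,k_*,h$.

Forecast stability gives $j_1\le C'd_n^2+h^{-2}\delta^2$. Therefore
$$j_{k_*}\le C'(\epsilon^2+2^{-k_*})d_n^2+2h^{-2}\delta^2 .$$
The weight $\rho$ is bounded below for $1/4\le t\le1/2$. So $w=v^{k_*}-u$ and its source $g-g_u$ satisfy
$$\int_{1/4}^{1/2}\big(\|\nabla w\|^2+\|g-g_u\|^2\big)dt\le C'j_{k_*}.$$
By (6.3), $\|\nabla w(1/2)\|^2\le C'j_{k_*}$. Forecast stability now yields
$$d_{n+1}^2\le C'(\epsilon^2+2^{-k_*})d_n^2+C'h^{-2}\delta^2 .$$

Choose $\epsilon$ and $k_*$ so that the first coefficient is at most $e^{-2r}$, and then choose $h_0$. Summing the recursion and using forecast stability proves Theorem 2. ∎

## 7. Obstructions

### Proof of Theorem 3

The idea is to place a small unstable vortex in $\mathbb D$. Such vortices are used in [12] to bound attractor dimensions from below. Here the instability must be uniform in $\Gamma$. We use the following standard fact twice.

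**Lemma 7.1.** Let $\mathcal T_n(\lambda)$ and $\mathcal T(\lambda)$ be holomorphic families of compact operators on $\{\operatorname{Re}\lambda>0\}$. Suppose $\mathcal T_n\to\mathcal T$ in norm, locally uniformly, and $\|\mathcal T(\lambda)\|<1$ for large real $\lambda$. If $I-\mathcal T(\lambda_0)$ has a nontrivial kernel, then for all large $n$ so does $I-\mathcal T_n(\lambda_n)$ for some $\lambda_n$.

*Proof.* By the analytic Fredholm theorem, $I-\mathcal T$ is invertible on a small circle around $\lambda_0$. So $(I-\mathcal T_n)^{-1}$ is uniformly bounded on that circle for large $n$. Suppose that, along a subsequence, $I-\mathcal T_n$ is invertible throughout the enclosed disc. The maximum principle then bounds the inverses at $\lambda_0$. This is impossible, because $(I-\mathcal T_n(\lambda_0))F\to0$ for a nonzero $F$ in the kernel. ∎

**Step 1: a viscous unstable vortex in the plane.** We quote Vishik's vortex [19] in the truncated form of Albritton, Brué and Colombo [1, §2.2 and Proposition 2.2]. There are $m\ge2$ and a smooth compactly supported field $U(x)=\zeta(|x|)x^\perp$ with the following properties on the space $L^2_m$ of $m$-fold symmetric functions in $L^2(\mathbb R^2)$:

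- the operator $\mathcal K\xi=\mathrm{BS}[\xi]\cdot\nabla\operatorname{curl}U$ is compact, where BS is the Biot–Savart law;
- the operator $-U\cdot\nabla-\mathcal K$ has an eigenvalue with positive real part.

The resolvents $(\lambda+U\cdot\nabla-\nu\Delta)^{-1}$ are bounded by $1/\operatorname{Re}\lambda$. They converge strongly as $\nu\to0$, locally uniformly in $\lambda$, because test functions form a core for the skew-adjoint operator $U\cdot\nabla$. Composing with the compact operator $-\mathcal K$ gives norm convergence.

By Lemma 7.1, for some $\nu>0$ there are $\lambda$ with $\operatorname{Re}\lambda>0$ and $0\ne\xi\in H^2\cap L^2_m$ such that
$$(\lambda-\nu\Delta)\xi=-\operatorname{curl}\operatorname{div}(U\otimes w+w\otimes U),\qquad w=\mathrm{BS}[\xi].$$
The field $-(\lambda-\nu\Delta)^{-1}P\operatorname{div}(U\otimes w+w\otimes U)$ lies in $H^1$, is divergence free and $m$-fold symmetric, and has curl $\xi$. It therefore equals $w$. Replacing $(U,\lambda)$ by $(U/\nu,\lambda/\nu)$, we may assume $\nu=1$.

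**Step 2: instability for every $\Gamma$.** Let $x_0$ be the centre of $\mathbb D$. For large $R$, put $u(x)=R\,U(R(x-x_0))$ and $f=Au+P(u\cdot\nabla u)$. We claim that, for $R$ large enough, the linearization of (1.3) at $u$ has an eigenvalue with positive real part for every admissible $\Gamma$.

Otherwise there are counterexamples $(R_n,\Gamma_n)$ with $R_n\to\infty$. Dilate the torus by $R_n$ about $x_0$, and keep the name $\Gamma_n$ for the rescaled feedback. Let $B$ be a ball containing $\operatorname{supp}U$. For matrix fields $F\in L^2(B)$, extended by zero, define
$$\mathcal T_n(\lambda)F=-(U\otimes w+w\otimes U),\qquad w=(\lambda+A+\Gamma_n)^{-1}P\operatorname{div}F .$$
Define $\mathcal T$ in the same way on $\mathbb R^2$, without feedback. Since $\operatorname{Re}\langle\Gamma_nw,w\rangle\ge0$,

$$\operatorname{Re}\lambda\,\|w\|^2+\tfrac12\|\nabla w\|^2\le\tfrac12\|F\|^2,\tag{7.1}$$

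and the same bound holds in the plane. So all these operators are compact, and $\mathcal T(\lambda)\to0$ as $\lambda\to+\infty$.

Suppose $F_n\rightharpoonup F$ and $\lambda_n\to\lambda$ with $\operatorname{Re}\lambda>0$. By (7.1), a subsequence of the corresponding fields $w_n$ converges in $L^2_{\rm loc}$ to a divergence-free $w\in H^1(\mathbb R^2)$. For large $n$, the term $\Gamma_nw_n$ vanishes against any fixed compactly supported divergence-free test field. Hence $w$ is the unique solution of the planar Stokes resolvent problem with data $(\lambda,F)$.

It follows that $\mathcal T_n(\lambda_n)F_n-\mathcal T(\lambda_n)F_n\to0$ strongly. Thus $\mathcal T_n\to\mathcal T$ in norm, locally uniformly. Step 1 and Lemma 7.1 now give an unstable eigenvalue for large $n$, a contradiction.

**Step 3: generic failure of convergence.** Let $\Sigma:H\to H$ be the time-one map of (1.3). It is $C^1$, and $D\Sigma(u)$ is compact with spectral radius greater than $1$.

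Split the spectrum along a circle of radius $r>1$ that avoids it and has spectrum outside. This gives $H=H_+\oplus H_-$ with $H_+\ne0$. In suitable equivalent norms, $D\Sigma(u)$ expands $H_+$ by a factor greater than $r$ and has norm less than $r$ on $H_-$.

Let $\mathcal C=\{x:\|x_+\|>\|x_-\|\}$, a nonempty open cone. By continuity of $D\Sigma$, there is a closed ball $\mathcal B$ around $u$ with the following property. If $x,x'\in\mathcal B$ and $x-x'\in\mathcal C$, then $\Sigma x-\Sigma x'\in\mathcal C$, and its $H_+$ component is at least $r$ times as large. Consequently, no two points of the closed set
$$Z=\{x:\Sigma^kx\in\mathcal B\text{ for all }k\ge0\}$$
differ by an element of $\mathcal C$.

Suppose $(\Sigma^n)^{-1}(Z)$ has an interior point, which we may take to be $x\in V$. Then the range of $D\Sigma^n(x)$ misses $\mathcal C$.

That range is dense, however. Indeed, the time-reversed adjoint linearized equation along the solution $v$ starting from $x$ satisfies
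$$\|\theta_t+A\theta\|\le C(1+\|v\|_{H^2})\|\nabla\theta\|,$$
with a coefficient in $L^2(0,n)$. Backward uniqueness [18, Chapter III, §6] makes the adjoint of $D\Sigma^n(x)$ injective.

So every $(\Sigma^n)^{-1}(Z)$ is closed and nowhere dense. Their union contains all initial data that converge to $u$. ∎

### The Galerkin scheme of [4] fails for smooth flows

Let $I_{h,\Omega}$ be the local volume-element interpolant of [4], and $P_N$ the projection onto the first $N$ Stokes modes. The choice of $\mu$ and $h$ in [4] ensures
$$\|\nabla w\|^2+\mu\langle I_{h,\Omega}w,w\rangle\ge cG^2\|w\|^2\qquad(w\in P_NH).$$

Let $u$ be a large multiple of a fixed smooth radial vortex supported in a disc disjoint from $\Omega$. It is a steady solution with $f=-\Delta u$, and $\|u\|=c'G$. All its observations vanish, so the nudged Galerkin solution satisfies
$$\tfrac12\tfrac d{dt}\|v_N\|^2+cG^2\|v_N\|^2\le G\|v_N\| .$$
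Hence $\liminf_{t\to\infty}\|u-v_N\|\ge c'G-(cG)^{-1}$ for every $N$. With its parameter choice, that scheme cannot have the analyticity hypothesis weakened even to $C^\infty$.

### A power of $G$ is necessary

Yudovich's bifurcation from Kolmogorov flow [20] gives a smooth force $F$ on $\mathbb T^2$ with two distinct mean-zero steady states $U_1,U_2$. The fields $nU_j(nx)$ are distinct steady states for the force $n^3F(nx)$, whose Grashof number is $n^3\|F\|$.

Both fields have zero average on every coordinate square of side $h=2\pi/n$, so no algorithm can distinguish them from these volume elements. Recovery for all forces at these mesh sizes therefore requires $h\lesssim G^{-1/3}$, while Theorem 1 shows that $h\lesssim(G_*\log^2G_*)^{-1}$ suffices.
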